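# Which Boolean algebras carry a strictly nonzero integer-valued charge?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel and Bhaskara Rao asked whether every atomless ccc Boolean algebra without uncountable chains carries an integer-valued charge that vanishes only at 0. We give a counterexample in ZFC, which even has a strictly positive rational-valued measure. For algebras of size ℵ₁ the question is independent of ZFC, and the answer is positive under the Proper Forcing Axiom. We also find a combinatorial condition that characterizes the existence of such a charge in two settings: for all atomless algebras up to ccc forcing, and outright for those of size less than the continuum under Martin's Axiom. Finally, we prove that no criterion of Kelley's type works for all atomless algebras.

## 1. Introduction

All groups are abelian and all Boolean algebras have 0 ≠ 1. An *H-charge* on a Boolean algebra $B$ is a finitely additive map $\mu$ from $B$ to the group $H$. It is *strictly nonzero* (SNZ) if $\mu(b)\ne0$ for all $b\in B^+=B\setminus\{0\}$. A *measure* is a finitely additive probability measure.

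The algebra $B$ is *ccc* if every disjoint family is countable, and *ecc* if every chain is countable. We call $B$ *special* if it is a countable union of families of pairwise incomparable elements. A special algebra is ecc. An algebra with an SNZ charge in a countable group is special, because $a<b$ implies $\mu(a)\neq\mu(b)$.

### Previous results

Kelley [Ke] proved that $B$ has a strictly positive measure if and only if $B^+$ is a countable union of sets of positive intersection number. The same condition characterizes the existence of a bounded real SNZ charge.

Göbel and Bhaskara Rao [GB] began the study of group-valued SNZ charges. They showed that countable algebras have SNZ ℤ-charges, and that an atomless algebra with an SNZ ℤ-charge is ccc and ecc (see the account in [KB]). Kopparty and Bhaskara Rao [KB] proved that every free Boolean algebra has an SNZ ℤ-charge. They close with two problems, the first of which comes from [GB].

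1. Does every atomless ccc and ecc algebra have an SNZ ℤ-charge?
2. Find a combinatorial necessary and sufficient condition for the existence of an SNZ ℤ-charge.

I know of no subsequent progress on either problem.

### New results

Say that $a,b\in B^+$ *interlock* if $a\wedge b\ne0$ and neither is strictly below the other. In particular, $a$ interlocks with itself. Our combinatorial condition is the following.

> **(I)** For every $n$ and every sequence $(a_1^\alpha,\dots,a_n^\alpha)_{\alpha<\omega_1}$ of $n$-tuples from $B^+$, there are $\alpha\ne\beta$ such that $a_i^\alpha$ and $a_i^\beta$ interlock for all $i\le n$.

Call $B$ *exceptional* if its Stone space has only finitely many non-isolated points. Exceptional algebras always have SNZ ℤ-charges (§2), and atomless algebras are never exceptional.

**Theorem A.** *Let $B$ be a non-exceptional Boolean algebra.*

(i) *(ZFC) $B$ satisfies (I) if and only if it has an SNZ ℤ-charge in some ccc forcing extension, if and only if it has one in some $\omega_1$-preserving forcing extension.*

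(ii) *Assume $\mathrm{MA}_\kappa$, where $\kappa\ge\aleph_1$, and let $|B|\le\kappa$. The following are equivalent:*

- (a) *$B$ has an SNZ ℤ-charge;*
- (b) *$B$ is ccc and has an SNZ charge in some countable group;*
- (c) *$B$ is ccc and special;*
- (d) *$B$ satisfies (I).*

*When they hold, $B$ has an SNZ charge in every group of unbounded exponent.*

The next theorem settles Problem 1. Write $\mathrm{non}(\mathcal M)\le2^{\aleph_0}$ for the least size of a nonmeagre set of reals, and OCA for Todorčević's Open Colouring Axiom.

**Theorem B.**

(i) *(ZFC) There is an atomless algebra of size at most $\mathrm{non}(\mathcal M)$ that has a strictly positive rational-valued measure, hence is ccc and ecc, but has no SNZ ℤ-charge.*

(ii) *Assume $\mathrm{MA}_{\aleph_1}+\mathrm{OCA}$. Then every ccc and ecc algebra satisfies (I). If its size is at most $\aleph_1$, it has an SNZ ℤ-charge.*

*Consequently, Problem 1 for algebras of size $\aleph_1$ is independent of ZFC.*

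The counterexample comes from a rigidity theorem. In contrast with Theorem A(ii), it shows that the existence of an SNZ charge can depend on the arithmetic of the value group.

**Theorem C.** *Let $\Lambda$ be a countable dense subgroup of ℝ containing 1. There is an atomless algebra $B_\Lambda$ of size at most $\mathrm{non}(\mathcal M)$, with a countable dense subalgebra and a strictly positive $\Lambda$-valued measure, which has the following property. If $B_\Lambda$ has an SNZ charge in a countable group $H$, then for some $\gamma\in\Lambda$ the group $\Lambda/\mathbb Z\gamma$ is a quotient of a subgroup of $H$.*

*Moreover, $B_\Lambda$ has an SNZ $\mathbb Z^n$-charge if and only if $\Lambda$ can be generated by $n+1$ elements.*

**Theorem D.**

(i) *There are atomless algebras $B_0\subseteq B_1\subseteq\cdots$, each with an SNZ ℤ-charge, whose union has none.*

(ii) *The algebras $B_{\mathbb Z[\sqrt2]}$ and $B_{\mathbb Z[\sqrt3]}$ have SNZ ℤ-charges, but their product has none.*

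A *criterion of Kelley's type* says that $B^+$ is a countable union of "good" sets. Here goodness of $X$ may be any property depending only on the isomorphism type of $(\langle X\rangle,X)$, where $\langle X\rangle$ is the generated subalgebra. Examples are Kelley's condition, being σ-centred, being σ-linked, and being special.

Every such criterion is preserved by countable increasing unions. So are the analogous criteria for finite tuples, the conditions ccc, ecc and (I), and all conjunctions of these. By Theorem D(i), none of them solves Problem 2 for all atomless algebras. We make no claim about criteria that are not preserved by such unions.

Two further ZFC examples complete the comparison.

**Theorem E.**

(i) *Some atomless ccc special algebra has no SNZ charge in any countable group.*

(ii) *Some atomless algebra has an SNZ ℤ-charge but no strictly positive measure.*

Thus conditions (a), (b) and (c) of Theorem A are pairwise inequivalent for algebras of size at most $2^{\aleph_0}$. Also, Kelley's condition is neither necessary nor sufficient for an atomless special algebra to have an SNZ ℤ-charge.

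### Notation and quoted facts

Let $A(B)$ be the group of continuous integer-valued functions on the Stone space of $B$. We identify $H$-charges with homomorphisms $A(B)\to H$ by $\mu(1_b)=\mu(b)$. For a subalgebra $D$, the subgroup $A(D)$ consists of the functions whose level sets lie in $D$. Hence $A(D)\cap A(D')=A(D\cap D')$.

We use two standard set-theoretic facts.

- Under $\mathrm{MA}_{\aleph_1}$, every ccc algebra of size at most $\aleph_1$ is σ-centred, and so embeds in $\mathcal P(\omega)$. See [Fr].
- OCA states that if $X$ is separable and metrizable and $[X]^2=K_0\cup K_1$ with $K_0$ open, then either $X$ has an uncountable $K_0$-homogeneous subset or $X$ is a countable union of $K_1$-homogeneous sets. The conjunction $\mathrm{MA}_{\aleph_1}+\mathrm{OCA}$ follows from the Proper Forcing Axiom and is consistent relative to ZFC. See [To].

Forcing with finite approximations, as in §3, is modelled on the specialization of Aronszajn trees [BMR]. The use of Baire category to find monochromatic configurations, as in §§4 and 6, is familiar from [KST].

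## 2. Necessity of (I)

First suppose that $B$ is exceptional, with $k$ non-isolated points. If $k=0$, counting points gives an SNZ charge. Otherwise partition the Stone space into clopen sets $a_1,\dots,a_k$, each containing one non-isolated point. Every clopen subset of $a_i$ is finite or cofinite in $a_i$. Give each atom charge $k+1$ and each $a_i$ charge 1. Then $\mu(b)$ is congruent modulo $k+1$ to the number of non-isolated points in $b$. If there are none and $b\ne0$, then $\mu(b)>0$. So $\mu$ is SNZ.

The following strengthens the necessary conditions of [GB].

**Proposition 2.1.** *A non-exceptional algebra with an SNZ ℤ-charge $\mu$ satisfies (I). In particular, it is ccc.*

*Proof.* Every infinite clopen set $a$ contains elements of both signs. Otherwise a partition of $a$ into $n$ nonzero pieces would give $|\mu(a)|\ge n$, for every $n$.

We claim that there are only countably many atoms. If not, then after possibly replacing $\mu$ by $-\mu$, infinitely many atoms have the same charge $d>0$. Since $B$ is non-exceptional, it has $2d$ disjoint infinite clopen sets, and hence $2d$ disjoint elements of negative charge. Among any $d$ integers, some nonempty subfamily has sum divisible by $d$. So there are disjoint $b,b'$ whose charges are negative multiples of $d$. One of them is disjoint from infinitely many atoms of charge $d$. Adding the right number of these atoms gives a nonzero element of charge 0, a contradiction.

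For $p,q\ge1$, let $C_{p,q}$ be the set of elements that contain both an element of charge $p$ and an element of charge $-q$. This set has no $p+q$ disjoint members, since otherwise we could join $q$ pieces of charge $p$ to $p$ pieces of charge $-q$. Only countably many elements lie outside all the $C_{p,q}$. Thus $B^+$ is a countable union of classes, none containing an infinite disjoint family.

Given tuples as in (I), pass to an infinite subfamily on which both the class and the charge of $a_i^\alpha$ depend only on $i$. No $a_i^\alpha$ is then strictly below any $a_i^\beta$. If (I) failed, each pair $\{\alpha,\beta\}$ would have a coordinate $i$ with $a_i^\alpha\wedge a_i^\beta=0$. Ramsey's theorem would give an infinite disjoint family in one class. ∎

## 3. Amalgamation of finite charges

Fix a countable group $H$ of unbounded exponent, for example ℤ. Then $KH$ is infinite for every integer $K\neq0$.

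**Lemma 3.1.** *Let $E$ be a finite algebra, and let $L\le A(E)$ be a subgroup with $A(E)/L$ torsion-free. Let $\varphi:L\to H$ be a homomorphism such that $\varphi(1_e)\ne0$ whenever $e\ne0$ and $1_e\in L$. Then $\varphi$ extends to an SNZ charge on $E$.*

*Proof.* Write $A(E)=L\oplus\mathbb Zg_1\oplus\dots\oplus\mathbb Zg_r$ and choose the values $\varphi(g_i)$ in turn. At step $i$, consider the indicators whose last nonzero $g$-coordinate is the $i$th. They impose finitely many conditions $k_jt\ne c_j$ on $t=\varphi(g_i)$, with all $k_j\ne0$. Put $K=\prod_jk_j$, and choose $t$ so that $Kt$ differs from every $(K/k_j)c_j$. ∎

In particular, an SNZ charge on a subalgebra of $E$ extends to an SNZ charge on $E$. The key step is the next lemma.

**Lemma 3.2.** *Let $D,D'$ be finite subalgebras of $B$. Let $h:D\to D'$ be an isomorphism that fixes $D\cap D'$ pointwise, such that $a$ and $h(a)$ interlock for every $a\in D^+$. Let $\mu$ be an SNZ $H$-charge on $D$, and put $\mu'=\mu\circ h^{-1}$. Then $\mu$ and $\mu'$ have a common SNZ extension to $E=\langle D\cup D'\rangle$.*

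*Proof.* Extend $h$ to an isomorphism $A(D)\to A(D')$, and put $L=A(D)+A(D')$. The two charges agree on $A(D)\cap A(D')$, so
$$\varphi(f+hg)=\mu(f+g)\qquad(f,g\in A(D))$$
defines a homomorphism on $L$ extending both. We check the hypotheses of Lemma 3.1.

Suppose that $kw=f+f'$, where $k\ge1$, $w\in A(E)$, $f\in A(D)$ and $f'\in A(D')$. Let $\rho$ be the pointwise residue of $f$ modulo $k$, with values in $\{0,\dots,k-1\}$. It is also the residue of $-f'$, so it belongs to both $A(D)$ and $A(D')$. Hence
$$w=(f-\rho)/k+(f'+\rho)/k\in L.$$
Thus $A(E)/L$ is torsion-free.

Now suppose that $1_e=f+hg$ and $\varphi(1_e)=0$. For each atom $u$ of $D$, the element $u\wedge h(u)$ is nonzero, and $1_e$ takes the value $f(u)+g(u)$ on it. Therefore $f+g=1_d$ for some $d\in D$. Since $\mu(d)=\varphi(1_e)=0$, we have $d=0$. Thus $1_e=f-hf$, and in particular $hf\le f$. For every integer $t$ it follows that
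$$h(\{f\ge t\})=\{hf\ge t\}\le\{f\ge t\}.$$
Interlocking forces equality for every $t$. So $hf=f$ and $e=0$. ∎

Let $\mathbb P(B,H)$ be the set of pairs $(D,\mu)$, where $D$ is a finite subalgebra of $B$ and $\mu$ is an SNZ $H$-charge on $D$. Order it by extension.

**Proposition 3.3.** *If $B$ satisfies (I), then $\mathbb P(B,H)$ is ccc and adds an SNZ $H$-charge on $B$. If in addition $\mathrm{MA}_\kappa$ holds and $|B|\le\kappa$, then $B$ has an SNZ $H$-charge.*

*Proof.* Let $(D_\alpha,\mu_\alpha)_{\alpha<\omega_1}$ be conditions. After thinning out, we may assume that the $D_\alpha$ form a Δ-system with root $R$, that each has $n$ atoms $u_1^\alpha,\dots,u_n^\alpha$, and that $\mu_\alpha(u_i^\alpha)$ is independent of $\alpha$. Put $u_S^\alpha=\bigvee_{i\in S}u_i^\alpha$. Thinning again, we may assume that each element of $R$ equals $u_S^\alpha$ for a set $S$ independent of $\alpha$.

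Apply (I) to the tuples $(u_S^\alpha)_{S\ne\emptyset}$ to obtain $\alpha\neq\beta$. The isomorphism $u_S^\alpha\mapsto u_S^\beta$ satisfies the hypotheses of Lemma 3.2, so these two conditions are compatible.

By Lemma 3.1, the set $\{(D,\mu):b\in D\}$ is dense for each $b\in B$. A filter meeting all these sets yields an SNZ charge on $B$. ∎

**Proof of Theorem A.** (i) By Proposition 3.3, (I) gives a charge in a ccc extension, and such an extension preserves $\omega_1$.

Conversely, suppose that $B$ has an SNZ ℤ-charge in an $\omega_1$-preserving extension. Being non-exceptional means that for every $n$ there are $n$ disjoint elements, none a finite join of atoms. This is absolute, so Proposition 2.1 gives (I) in the extension. A ground-model $\omega_1$-sequence of tuples therefore has an interlocking pair, and interlocking is absolute.

(ii) Proposition 2.1 gives (a)⇒(b), and (b)⇒(c) was noted in §1.

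Assume (c), and take tuples as in (I). They generate a ccc subalgebra of size at most $\aleph_1$, which is σ-centred. Pass to an uncountable subfamily in which, for each $i$, all the $a_i^\alpha$ lie in one centred set and in one family of pairwise incomparable elements. Any two of these tuples interlock. This proves (d).

Finally, every group of unbounded exponent has a countable subgroup of unbounded exponent. So Proposition 3.3 gives both (d)⇒(a) and the last assertion. ∎

**Proof of Theorem B(ii).** Let $B$ be ccc and ecc, and take tuples as in (I). Embed the subalgebra they generate in $\mathcal P(\omega)$. After thinning out, we may assume that for each $i$ the sets $a_i^\alpha$ have a common point, and are either all equal or all distinct.

Incomparability is an open relation on $\mathcal P(\omega)$. By OCA, every uncountable subset of $\mathcal P(\omega)$ therefore contains an uncountable chain or an uncountable pairwise incomparable family. (This well-known dichotomy goes back to Baumgartner [Ba].) In our subalgebra, ecc excludes the first alternative. Apply the dichotomy successively to each nonconstant coordinate. Any two of the remaining tuples interlock. So (I) holds, and Proposition 3.3 completes the proof. ∎

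## 4. The rigidity theorem

We work in the Lebesgue measure algebra of $[0,1]$, with measure $m$. Fix a countable dense subgroup $\Lambda\subseteq\mathbb R$ containing 1.

A *Λ-interval* is a closed nondegenerate subinterval of $[0,1]$ with endpoints in Λ. These intervals generate a countable atomless algebra $C_\Lambda$. If $c\in C_\Lambda$ and $\lambda\in\Lambda\cap[0,m(c)]$, then $c$ contains an element of $C_\Lambda$ of measure λ.

For a Λ-interval $I$, let $S_\Lambda(I)$ be the group of integer-valued step functions supported in $I$ with breakpoints in Λ. Integration maps $S_\Lambda(I)$ onto Λ, because $\Lambda\cap(0,m(I))$ generates Λ.

We shall adjoin sets to $C_\Lambda$ so that, on some interval, any countable-valued SNZ charge must be nonzero on every step function of small positive integral.

A *Λ-set with singular point $t\in(0,1)\setminus\Lambda$* is a measurable set $x$ such that $m(x)\in\Lambda$ and $x\setminus J\in C_\Lambda$ for arbitrarily short Λ-intervals $J\ni t$. The last condition then holds for every Λ-interval $J\ni t$.

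**Lemma 4.1.** *Let $B$ be generated by $C_\Lambda$ and a family of Λ-sets with distinct singular points. Then $m$ is Λ-valued on $B$, and $C_\Lambda$ is dense in $B$. In particular, $B$ is atomless.*

*Proof.* Write $b\in B$ as a Boolean combination of finitely many elements of $C_\Lambda$ and of Λ-sets $x_1,\dots,x_k$ with singular points $t_1,\dots,t_k$. Choose disjoint Λ-intervals $J_i\ni t_i$ so short that, on $J_i$, each of these generators other than $x_i$ has constant indicator. Then $b\setminus\bigcup_iJ_i\in C_\Lambda$, and $b\cap J_i$ is one of $0$, $J_i$, $x_i\cap J_i$ and $J_i\setminus x_i$. Since
$$m(x_i\cap J_i)=m(x_i)-m(x_i\setminus J_i)\in\Lambda,$$
we get $m(b)\in\Lambda$. If $b\ne0$ and the $J_i$ are short enough, then $b\setminus\bigcup_iJ_i\neq0$. ∎

**Lemma 4.2.** *Let $I$ be a Λ-interval and let $w\in\Lambda\cap(0,m(I))$. There are triples $(I_i,w_i,y_i)$, $i\in\omega$, with the following properties.*

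1. *The $I_i$ are pairwise disjoint Λ-intervals in the left half of $I$.*
2. *$w_i\in\Lambda\cap(0,m(I_i))$, $y_i\in C_\Lambda$, $y_i\le I\setminus I_i$, and $m(y_i)+w_i=w$.*
3. *For every $f\in S_\Lambda(I)$ with $0<\int f<m(I)$, there are $c\in C_\Lambda$ and distinct indices $i_1,j_1,\dots,i_k,j_k$ such that*
$$f+\sum_{l=1}^k(1_{y_{i_l}}-1_{y_{j_l}})=1_c,\qquad I_{i_l}\le I\setminus c,\qquad I_{j_l}\le c.$$

*Proof.* There are countably infinitely many functions $f$ as in (3). To each assign two Λ-intervals $U_f,V_f$ in the left half of $I$, with all these intervals pairwise disjoint. Shrink them so that
$$m(V_f)<\int f<m(I)-m(U_f).$$
We construct finitely many triples for each $f$, and then enumerate all the triples.

Fix $f$, and write $U=U_f$ and $V=V_f$. Choose $c\in C_\Lambda$ with $V\le c\le I\setminus U$ and $m(c)=\int f$. Choose
$$0<\eta<\min\{m(U),\ m(V),\ w/4,\ (m(I)-w)/4\}.$$

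The positive and negative parts of $1_c-f$ are sums of indicators of Λ-intervals in $I$, with repetitions allowed. The two lists of intervals have the same total length. Lay each list end to end and cut both at a common, sufficiently fine set of points of Λ. This gives
$$1_c-f=\sum_{l=1}^k(1_{J_l}-1_{J_l'}),\qquad m(J_l)=m(J_l')<\eta,$$
for some Λ-intervals $J_l,J'_l\subseteq I$. If $f=1_c$, take $k=1$ and $J_1=J_1'$.

The sets $U\setminus J_l$ and $V\setminus J_l'$ have nonempty interior. So we can choose pairwise disjoint Λ-intervals $U_l\subseteq U\setminus J_l$ and $V_l\subseteq V\setminus J_l'$, all of length less than η. Choose $v_l\in\Lambda$ with $0<v_l<\min\{m(U_l),m(V_l)\}$.

The set $I\setminus(J_l\cup J_l'\cup U_l\cup V_l)$ has measure greater than $w$. It therefore contains some $z_l\in C_\Lambda$ of measure $w-m(J_l)-v_l\in(0,w)$. The required triples, with indices $i_l$ and $j_l$ respectively, are
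$$(U_l,\ v_l,\ z_l\cup J_l)\quad\text{and}\quad(V_l,\ v_l,\ z_l\cup J_l').\qquad∎$$

**Proposition 4.3.** *Let $I_\emptyset$ be a Λ-interval and let $\Omega\supseteq\Lambda$ be countable. There is a family $X$ of at most $\mathrm{non}(\mathcal M)$ many Λ-sets, whose singular points are distinct and form a nowhere dense subset of $I_\emptyset\setminus\Omega$, with the following property.*

*Let $B$ be any subalgebra of the measure algebra containing $C_\Lambda\cup X$, and let μ be an SNZ charge on $B$ in a countable group. Then there is a Λ-interval $I\subseteq I_\emptyset$ such that*
$$\mu(f)\ne0\quad\text{for all }f\in S_\Lambda(I)\text{ with }0<\textstyle\int f<m(I).\tag{$*$}$$

*Proof.* Choose $w_\emptyset\in\Lambda\cap(0,m(I_\emptyset))$. Recursively, for each $\sigma\in\omega^{<\omega}$, apply Lemma 4.2 to $(I_\sigma,w_\sigma)$ to obtain triples $(I_{\sigma i},w_{\sigma i},y_{\sigma i})$, $i\in\omega$. For $p\in\omega^\omega$, define $t(p)$ and $x_p$ by
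$$\{t(p)\}=\bigcap_nI_{p|n},\qquad x_p=\bigcup_{n\ge1}y_{p|n}.$$
The union is disjoint, and telescoping gives $m(x_p)=w_\emptyset$. Also
$$x_p\setminus I_{p|n}=y_{p|1}\cup\dots\cup y_{p|n}\in C_\Lambda.$$
So $x_p$ is a Λ-set with singular point $t(p)$ whenever $t(p)\notin\Lambda$.

The map $t$ is injective because sibling intervals are disjoint. Its range is nowhere dense: every neighbourhood of $t(p)$ contains some $I_{p|n}$, and the interior of the right half of that interval misses the range.

Take a nonmeagre $Z\subseteq\omega^\omega$ of size $\mathrm{non}(\mathcal M)$, and remove the countably many $p$ with $t(p)\in\Omega$. Put $X=\{x_p:p\in Z\}$.

Let μ be as in the statement. The map $p\mapsto\mu(x_p)$ is constant on a nonmeagre set $Y\subseteq Z$. Choose σ such that $Y$ is dense in the set of branches extending σ, and put $I=I_\sigma$.

Given $f$ as in $(*)$, take $c$ and the indices $i_l,j_l$ from Lemma 4.2(3). Choose $p_l,q_l\in Y$ extending $\sigma i_l$ and $\sigma j_l$ respectively. All the sets $x_{p_l},x_{q_l}$ agree outside $I$. Hence
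$$f+\sum_l(1_{x_{p_l}}-1_{x_{q_l}})=1_c+\sum_l1_{x_{p_l}\cap I_{\sigma i_l}}-\sum_l1_{x_{q_l}\cap I_{\sigma j_l}}.$$
On the right we add disjoint sets lying outside $c$ and subtract disjoint sets lying inside $c$. So the right side equals $1_e$ for some $e\in B$. The left side shows that $m(e)=\int f>0$ and $\mu(e)=\mu(f)$. Since μ is SNZ, $\mu(f)\ne0$. ∎

**Lemma 4.4.** *Suppose that a homomorphism $\mu:S_\Lambda(I)\to H$ satisfies $(*)$.*

1. *For some $\gamma\in\Lambda$, the group $\Lambda/\mathbb Z\gamma$ is a quotient of the image of μ.*
2. *If $H=\mathbb Z$ and $\Lambda\cong\mathbb Z^2$, then there is a nonzero homomorphism $\varphi:\Lambda\to\mathbb Z$ with $\mu(f)=\varphi(\int f)$ for all $f\in S_\Lambda(I)$.*

*Proof.* Let $N=\ker\mu$. The group $\{\int f:f\in N\}$ misses $(0,m(I))$, so it equals $\mathbb Z\gamma$ for some $\gamma\in\Lambda$, possibly 0. Integration induces a surjection $S_\Lambda(I)/N\to\Lambda/\mathbb Z\gamma$, which proves (1).

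In case (2), the source of this surjection is cyclic and its target is infinite, so it is injective. Thus $\int f=0$ implies $f\in N$, and μ factors through integration. The resulting φ is nonzero by $(*)$. ∎

**Lemma 4.5.** *If $\Lambda\cong\mathbb Z^r$, then every algebra with a strictly positive Λ-valued measure has an SNZ $\mathbb Z^{r-1}$-charge.*

*Proof.* Since Λ is dense, $r\geq2$. Adding a suitable multiple of one basis element to another, we obtain a basis containing some $\gamma>1$. The kernel of $\Lambda\to\Lambda/\mathbb Z\gamma\cong\mathbb Z^{r-1}$ misses $(0,1]$. Compose this map with the measure. ∎

**Proof of Theorem C.** Let $B_\Lambda$ be generated by $C_\Lambda$ and the family given by Proposition 4.3 for $I_\emptyset=[0,1]$ and $\Omega=\Lambda$. Lemmas 4.1 and 4.4(1) prove the first assertion. If $H=\mathbb Z^n$, then $\Lambda/\mathbb Z\gamma$ is generated by $n$ elements, so Λ is generated by $n+1$ elements. The converse follows from Lemma 4.5. ∎

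**Completion of the proof of Theorem B.** Since ℚ is not finitely generated, $B_{\mathbb Q}$ proves (i). This algebra is uncountable, because countable algebras have SNZ ℤ-charges by repeated use of Lemma 3.1. Under the Continuum Hypothesis it therefore has size $\aleph_1$. Together with (ii), this gives the independence statement. ∎

Under $\mathrm{MA}+\neg\mathrm{CH}$, Theorem A shows that every subalgebra of $B_{\mathbb Q}$ of size less than $2^{\aleph_0}$ has an SNZ ℤ-charge, although $B_{\mathbb Q}$ has none. So the size restriction in Theorem A(ii) is sharp.

## 5. Unions and products: proof of Theorem D

(i) Put $\Lambda_n=2^{-n}\mathbb Z[\sqrt2]$ and $\Omega=\bigcup_n\Lambda_n$. Enumerate as $(n_j,J_j)_{j\in\omega}$ all pairs consisting of a natural number and a nonempty rational open subinterval of $(0,1)$.

At stage $j$, choose a $\Lambda_{n_j}$-interval inside $J_j$ that misses all singular points used at earlier stages. This is possible because those points form a nowhere dense set. Apply Proposition 4.3 to this interval, with $\Lambda_{n_j}$ and Ω, to obtain a family $X_j$.

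Let $B_n$ be generated by $C_{\Lambda_n}$ and all the $X_j$ with $n_j\le n$. All singular points are distinct and lie outside Ω, so the members of these $X_j$ are $\Lambda_n$-sets with distinct singular points. By Lemmas 4.1 and 4.5, $B_n$ is atomless and has an SNZ ℤ-charge.

Suppose that μ is an SNZ ℤ-charge on $\bigcup_nB_n$. By Proposition 4.3, for each $n$, every open subinterval of $[0,1]$ contains a $\Lambda_n$-interval satisfying $(*)$ for $\Lambda_n$. By Lemma 4.4(2), we can therefore choose $\Lambda_n$-intervals $I_n$ with $I_0\supseteq I_1\supseteq\cdots$, and nonzero homomorphisms $\varphi_n:\Lambda_n\to\mathbb Z$, such that
$$\mu(f)=\varphi_n\left(\textstyle\int f\right)\qquad(f\in S_{\Lambda_n}(I_n)).$$

The interval $I_{n+1}$ contains a $\Lambda_n$-interval $J$, and integration maps $S_{\Lambda_n}(J)$ onto $\Lambda_n$. Hence $\varphi_{n+1}$ extends $\varphi_n$. The union of the $\varphi_n$ is a nonzero homomorphism $\Omega\to\mathbb Z$. This is impossible, since $2\Omega=\Omega$.

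(ii) Put $\Lambda=\mathbb Z[\sqrt2]$ and $\Lambda'=\mathbb Z[\sqrt3]$. Both $B_\Lambda$ and $B_{\Lambda'}$ have SNZ ℤ-charges by Theorem C. Suppose that their product has one. Applying Proposition 4.3 and Lemma 4.4(2) to each factor gives intervals $I,I'$ and nonzero homomorphisms $\varphi:\Lambda\to\mathbb Z$ and $\varphi':\Lambda'\to\mathbb Z$.

Let $\gamma,\gamma'>0$ generate their kernels, and choose $\alpha\in\Lambda$ and $\alpha'\in\Lambda'$ with $\varphi(\alpha)=-\varphi'(\alpha')\ne0$. Then
$$\alpha/\gamma\in\mathbb Q(\sqrt2)\setminus\mathbb Q,\qquad \alpha'/\gamma'\in\mathbb Q(\sqrt3)\setminus\mathbb Q.$$
So $1,\alpha/\gamma,\alpha'/\gamma'$ are linearly independent over ℚ. By Kronecker's theorem there are integers $k,l,l'$ with
$$\lambda=k\alpha-l\gamma\in(0,m(I)),\qquad\lambda'=k\alpha'-l'\gamma'\in(0,m(I')).$$
Take a Λ-interval $J\subseteq I$ of length λ and a Λ′-interval $J'\subseteq I'$ of length λ′. The nonzero element $(J,J')$ has charge $\varphi(\lambda)+\varphi'(\lambda')=0$, a contradiction. ∎

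## 6. Proof of Theorem E

### Part (i)

Work modulo null sets in $\{1,\dots,8\}^\omega$ with the uniform product measure. Write $[\sigma]$ for the cylinder determined by σ. Put
$$Y_1=\{3,5,6\},\quad Y_2=\{4,7,8\},\quad Y_3=\{5,7\},\quad Y_4=\{6,8\}.$$
For $p\in\{1,2,3,4\}^\omega$, let $x_p$ consist of those $z\ne p$ such that $z(n)\in Y_{p(n)}$ at the first $n$ where $z$ and $p$ differ. Let $B$ be generated by the clopen sets and all the $x_p$.

The set $x_p\setminus[p|n]$ is clopen and depends only on $p|n$. So every element of $B$ has the form
$$c\vee\bigvee_{i=1}^k([\sigma_i]\wedge\pm x_{p_i}),$$
where $c$ is clopen, the sets $c,[\sigma_1],\dots,[\sigma_k]$ are disjoint, $p_i$ extends $\sigma_i$, and $-x$ denotes the complement of $x$. The cylinders can be taken arbitrarily small. Hence the clopen sets are dense in $B$, so $B$ is atomless and ccc.

The four sets $Y_i\cap\{5,6,7,8\}$ are pairwise incomparable. So if $p\ne q$ both extend σ, then $[\sigma]\wedge x_p$ and $[\sigma]\wedge x_q$ are incomparable. It follows that distinct elements with the same $c$, the same $\sigma_i$ and the same signs are incomparable. There are countably many such choices, so $B$ is special.

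Let μ be a charge on $B$ in a countable group. By Baire's theorem there are σ and branches $p_i$ extending $\sigma i$, for $i=1,\dots,4$, such that all $\mu(x_{p_i})$ are equal. Consider
$$1_{x_{p_1}}+1_{x_{p_2}}-1_{x_{p_3}}-1_{x_{p_4}}.$$
This function equals $1_{x_{p_i}}$ on $[\sigma i]$ for $i=1,2$. It equals $1-1_{x_{p_i}}$ on $[\sigma i]$ for $i=3,4$. It vanishes elsewhere. Thus it is the indicator of a nonzero element of charge 0. ∎

### Part (ii)

The algebra is of a familiar kind, going back to Gaifman [Ga]. The new point is the construction of its charge.

**The algebra.** Let $P=\prod_{n\in\omega}\{0,\dots,n+1\}$, viewed as the set of branches of a tree. Call a set $F$ of branches, or of pairwise incomparable nodes, *thin* if each node has at most two children that are initial segments of members of $F$. The thin subsets of $P$ form a closed set $K\subseteq2^P$. Let $B$ be the clopen algebra of $K$, which is generated by the sets $x_p=\{F\in K:p\in F\}$. For finite $E\subseteq P$, the subalgebra $B_E=\langle x_p:p\in E\rangle$ is naturally the power set of the family of thin subsets of $E$.

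The algebra $B$ is atomless. Indeed, a nonzero $b\in B_E$ contains a thin $F\subseteq E$. Choose $q\notin E$ with $F\cup\{q\}$ thin. (If $F\neq\emptyset$, let $q$ leave a member of $F$ at a sufficiently high level.) Then $x_q$ splits $b$.

**There is no strictly positive measure.** Suppose that ν is one. By Baire's theorem, for some $\varepsilon>0$ the set $\{p:\nu(x_p)>\varepsilon\}$ is dense in a cylinder. It therefore contains branches $p_1,\dots,p_N$ through distinct children of one node, with $N>2/\varepsilon$. But $\sum_i1_{x_{p_i}}\le2$, a contradiction.

**Finite approximations to the charge.** List the nodes as $\sigma_0,\sigma_1,\dots$ in order of nondecreasing length. Put $V_0=\{\emptyset\}$, and obtain $V_{k+1}$ from $V_k$ by replacing $\sigma_k$ with its children. Let $K_k$ be the family of thin subsets of $V_k$. For $F\in K_k$, let $\chi_F$ be the indicator of $\{G\in K_k:F\subseteq G\}$. These functions form a basis of $\mathbb Z^{K_k}$, since their matrix is unitriangular.

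Let $\pi:V_{k+1}\to V_k$ be the natural projection. We construct SNZ ℤ-charges $\mu_k$ on $\mathcal P(K_k)$ such that
$$\mu_{k+1}(\chi_F)=\mu_k(\chi_{\pi F})\quad\text{whenever }F\in K_{k+1}\text{ and }\pi\text{ is injective on }F.\tag{$\dagger$}$$

Choose any SNZ $\mu_0$. Given $\mu_k$, let $L\le\mathbb Z^{K_{k+1}}$ be the direct summand spanned by the $\chi_F$ occurring in $(\dagger)$. Define $\rho:L\to\mathbb Z^{K_k}$ by $\rho\chi_F=\chi_{\pi F}$. By Lemma 3.1 applied to $\mu_k\circ\rho$, it suffices to show that ρ maps nonzero indicators to nonzero indicators.

Let $\tau_1,\dots,\tau_N$ be the children of $\sigma_k$, and put $W=V_k\setminus\{\sigma_k\}$. For an indicator $f\in L$, write
$$f=g+\sum_i\chi_{\{\tau_i\}}h_i,\qquad\rho f=g+\chi_{\{\sigma_k\}}\sum_ih_i,$$
where $g$ and the $h_i$ depend only on the intersection of their argument with $W$.

Let $G\subseteq W$ be thin. Then $\rho f(G)=g(G)=f(G)\in\{0,1\}$. If $G\cup\{\sigma_k\}$ is also thin, then so are all the sets $G\cup\{\tau_i,\tau_j\}$. Hence
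$$g(G),\qquad g(G)+h_i(G),\qquad g(G)+h_i(G)+h_j(G)\quad(i\ne j)$$
all lie in $\{0,1\}$. It follows that at most one $h_i(G)$ is nonzero, and so $\rho f(G\cup\{\sigma_k\})\in\{0,1\}$. Thus $\rho f$ is an indicator. If $\rho f=0$, then all the values $g(G)$ and $h_i(G)$ just considered vanish, so $f=0$. This completes the induction.

**The limit.** Let $\pi_k:P\to V_k$ send a branch to its node in $V_k$. For finite $E\subseteq P$ and all large $k$, the map $\pi_k$ is injective on $E$, and $F\subseteq E$ is thin if and only if $\pi_kF$ is thin. Therefore $x_p\mapsto\{G\in K_k:\pi_k(p)\in G\}$ defines an embedding of $B_E$ in $\mathcal P(K_k)$.

Pulling back $\mu_k$ gives an SNZ charge on $B_E$. It is determined by its values $\mu_k(\chi_{\pi_kF})$ on the elements $\bigwedge_{p\in F}x_p$, for thin $F\subseteq E$. By $(\dagger)$, these values are independent of $k$ and of $E\supseteq F$. The charges on the $B_E$ thus combine to an SNZ ℤ-charge on $B$. ∎
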